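\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the $L^q$ inverse theorem]{A short proof of the inverse theorem for $L^q$ norms of convolutions in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shmerkin's inverse theorem for the $L^q$ norms of convolutions of discretized measures on $\R^d$. It avoids Hochman's structure theory, the Balog--Szemer\'edi--Gowers theorem and sumset inequalities, and rests on a telescoping sum of relative entropies. It also shows that the subspaces in the theorem can be taken to depend only on the scale.
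\end{abstract}

\maketitle

\section{Introduction and main results}

We begin with notation, which follows \cite{Shmerkin25}. The partition of $\R^d$ into half-open dyadic cubes of side $2^{-k}$ is $\cD_k$. We write $\cD_k(x)$ for the cube containing a point $x$, $\cD_k(X)$ for the collection of cubes meeting a set $X$, and $|X|_{2^{-k}}$ for the number of these cubes. The closed $r$-neighborhood of $X$ is $X(r)$, the middle third of a cube $I$ is $\frac13 I$, and $\pi_V$ is the orthogonal projection onto a subspace $V$. We put $[S]=\{0,\dots,S-1\}$, and use $\log$ and $\ln$ for the binary and natural logarithms.

\begin{definition}
Subsets of $2^{-m}\Z^d\cap[0,1)^d$ are called \textbf{$2^{-m}$-sets}, and probability measures on this grid are called \textbf{$2^{-m}$-measures}. A $2^{-SL}$-set $X$ is \textbf{$(L,S)$-uniform}, with \textbf{branching numbers} $(R_s)_{s\in[S]}$, if $|X\cap I|_{2^{-(s+1)L}}=R_s$ whenever $s\in[S]$ and $I\in\cD_{sL}(X)$.
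\end{definition}

For a measure $\mu$ with finite support, let $\|\mu\|_q=(\sum_x\mu(x)^q)^{1/q}$. The following theorem describes when Young's inequality $\|\mu*\nu\|_q\le\|\mu\|_q$ can be nearly sharp.

\begin{theorem}\label{thm:inverse}
Let $q\in(1,\infty)$ and $\delta>0$. Let $L\ge L_0(d,\delta)$ and $S\ge\max(L,2q+4)$ be integers, put $m=SL$, and let $0<\e\le\e_0(d,q,L)$. If two $2^{-m}$-measures $\mu,\nu$ satisfy
\[
\|\mu*\nu\|_q\ge 2^{-\e m}\|\mu\|_q,
\]
then there are sets $A\subset\supp\mu$, $B\subset\supp\nu$ and linear subspaces $(V_s)_{s\in[S]}$ of $\R^d$, of dimensions $k_s$, with the following properties.
\begin{enumerate}
\item[\rm(A1)] $\|\mu|_A\|_q\ge 2^{-\delta m}\|\mu\|_q$.
\item[\rm(A2)] $\mu(x)\le 2\mu(y)$ for $x,y\in A$.
\item[\rm(A3)] $A$ is $(L,S)$-uniform, with branching numbers $(R_s)_{s\in[S]}$.
\item[\rm(A4)] If $s\in[S]$ and $I\in\cD_{sL}(A)$, then
\[
R_s\ge 2^{(k_s-\delta)L}\,\big|\pi_{V_s^\perp}(A\cap I)\big|_{2^{-(s+1)L}}.
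\]
\item[\rm(B1)] $\nu(B)\ge 2^{-\delta m}$.
\item[\rm(B2)] $\nu(x)\le 2\nu(y)$ for $x,y\in B$.
\item[\rm(B3)] $B$ is $(L,S)$-uniform.
\item[\rm(B4)] If $s\in[S]$ and $I\in\cD_{sL}(B)$, then some translate of $V_s$ meets every cube of $\cD_{(s+1)L}(B\cap I)$.
\end{enumerate}
In addition, there are vectors $u,u'$ such that $A+u$ and $B+u'$ are $2^{-m}$-sets that have all these properties for the translated measures, and
\begin{enumerate}
\item[\rm(C)] $x\in\frac13\cD_{sL}(x)$ for all $x\in(A+u)\cup(B+u')$ and $s\in[S]$.
\end{enumerate}
If $A\cup B\subset[1/3,2/3)^d$, then $u,u'\in[-1/3,1/3)^d$.
\end{theorem}

\begin{remark}
This is P.~Shmerkin's theorem \cite[Theorem 1.2]{Shmerkin25} with one improvement. There, the subspace in (A4) and the direction of the plane in (B4) may vary with $I$, and only their dimensions are linked. Here one subspace $V_s$ serves for both sets and for all cubes at scale $s$. A statement of this kind is anticipated, and left open, in \cite[Remark 1.4]{Shmerkin25}.
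\end{remark}

The case $d=1$ goes back to \cite{Shmerkin19}. The only earlier proof for general $d$ that we know of is the one in \cite{Shmerkin25}. It combines M.~Hochman's theorem on convolution powers \cite[Theorem 4.12]{Hochman}, which depends on a multidimensional Berry--Esseen estimate, with the Pl\"unnecke--Ruzsa inequalities to get an inverse theorem for sumsets. It then passes to $L^q$ norms through the asymmetric Balog--Szemer\'edi--Gowers theorem.

None of these results is used below. Beyond the inequalities of H\"older, Jensen and Markov, we need only elementary convexity and the semigroup property of the Poisson kernel. The idea is as follows. Normalize $\mu^q$ and $(\mu*\nu)^q$ to probability measures $\alpha$ and $\gamma$. An exact entropy identity shows that for many pairs $(x,y)$, at most scales, $\alpha$ near $x$ looks like $\gamma$ near $x+y$. If this holds for $(x,y)$ and $(x,y')$ with $y'$ close to $y$, then near $x$ the measure $\alpha$ is almost invariant under translation by $y-y'$. So $\alpha$ is spread out along the span of these differences, which is the subspace $V_s$.

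The sumset theorem \cite[Theorem 1.5]{Shmerkin25} now comes second, as a consequence. Again, the planes at each scale are parallel.

\begin{theorem}\label{thm:sumset}
Let $\delta>0$, $S\ge L\ge L_1(d,\delta)$, $m=SL$ and $0<\e\le\e_1(d,L)$. Every nonempty $2^{-m}$-set $X$ with $|X+X|\le 2^{\e m}|X|$ has an $(L,S)$-uniform subset $X'$, with $|X'|\ge2^{-\delta m}|X|$ and branching numbers $(R'_s)$, with the following property. For each $s\in[S]$ there is a subspace $V_s$ such that $\log R'_s\ge(\dim V_s-\delta)L$, and each set $X'\cap I$, $I\in\cD_{sL}$, lies within $2^{-(s+1)L}$ of a translate of $V_s$.
\end{theorem}

\section{Uniformization lemmas}

From now on, the constants implicit in $O(\cdot)$, $\lesssim$ and $\gtrsim$ depend only on $d$. We assume that $L$ is large in terms of $d$, that $S\ge L$ and that $m=SL$, and we set
\[
t_s=2^{-sL}\quad(s\in\Z),\qquad K=\lceil\sqrt L\,\rceil,\qquad N=2^{2KL}.
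\]

For $x\in2^{-m}\Z^d\cap[0,1)^d$ and $s\in[S]$, \emph{block $s$} of $x$ consists of the binary digits in positions $sL+1,\dots,(s+1)L$ of all coordinates. The \emph{head} of a block consists of its first $d+2$ digits in each coordinate. Let $c_s(x)$ be the center of $\cD_{sL}(x)$. If $x$ and $y$ have the same head in each block, then
\begin{equation}\label{eq:heads}
\big|(x-y)-(c_s(x)-c_s(y))\big|\le\sqrt d\,2^{-d-2}t_s\le t_s/8\qquad(0\le s\le S).
\end{equation}

The first lemma is Bourgain's well-known pruning of trees; compare \cite[Lemma 3.4]{KeletiShmerkin} and \cite[\S2]{Shmerkin25}.

\begin{lemma}\label{lem:uniform}
Let $\rho$ be a $2^{-m}$-measure, and let $X\subset\supp\rho$ satisfy $\rho(X)\ge2^{1-m}$. There is an $(L,S)$-uniform set $X'\subset X$ with $\rho(X')\ge L^{-O(S)}\rho(X)$ such that any $x,y\in X'$ have the same head in each block and satisfy $\rho(x)\le2\rho(y)$.
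\end{lemma}

\begin{proof}
Discard the points of mass at most $2^{-(d+1)m}$, whose total mass is at most $2^{-m}\le\rho(X)/2$. Classify the others by their heads and by the value of $\lceil\log\rho(x)\rceil$, and keep the heaviest of these $L^{O(S)}$ classes. On this class, mass is proportional to cardinality up to a factor of $2$.

Now do the following for $s=S-1,\dots,0$ in turn. Group the occupied cubes of $\cD_{sL}$ according to $j=\lfloor\log n\rfloor$, where $n$ is the number of their occupied subcubes in $\cD_{(s+1)L}$. Keep the group containing the most points, and keep exactly $2^j$ occupied subcubes in each of its cubes. By the previous steps, all occupied cubes of $\cD_{(s+1)L}$ contain equally many points, so we lose a factor of at most $2(dL+1)$. The branching at finer scales is unaffected, so the final set is uniform.
\end{proof}

The second lemma selects the subspaces. Define the set of local differences of $Y$ by
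\[
\Delta_s(Y)=\{y-y' : y,y'\in Y,\ \cD_{sL}(y)=\cD_{sL}(y')\}.
\]
We look for a set whose local differences span the same subspaces as those of any of its large subsets.

\begin{lemma}\label{lem:subspaces}
Let $\nu$ be a $2^{-m}$-measure, let $B_0\subset\supp\nu$ be nonempty, and let $\beta\in(0,1)$. There are $B_1\subset B_0$ with $\nu(B_1)\ge\beta^K\nu(B_0)$ and linear subspaces $(V_s)_{s\in[S]}$ such that:
\begin{enumerate}[\rm(a)]
\item $\Delta_s(B_1)\subset V_s(t_{s+2})$ for all $s\in[S]$.
\item Let $Y\subset B_1$ satisfy $\nu(Y)\ge\beta\nu(B_1)$. Then for all but $O(S/K)$ values of $s\in[S]$, every $w\in V_s$ with $|w|\le t_s$ is within $O(t_{s+1})$ of a sum of at most $N/d$ elements of $\Delta_{s+1}(Y)$, with repetitions allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(Y,s,n)$ be the least dimension of a linear subspace $V$ with $\Delta_s(Y)\subset V(t_{s+n})$. For $0\le j\le K$, put
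\[
\phi_j=\min\Big\{\sum_{s\in[S]}k(Y,s,2K-2j) : Y\subset B_0,\ \nu(Y)\ge\beta^j\nu(B_0)\Big\}.
\]
These numbers lie in $[0,dS]$, so $\phi_{j+1}\ge\phi_j-dS/K$ for some $j\in[K]$. Let $B_1$ attain the minimum defining $\phi_j$, put $n=2K-2j\in[2,2K]$, and let $V_s$ be a subspace realizing $k(B_1,s,n)$. Then (a) holds.

Let $Y$ be as in (b). We have
\begin{equation}\label{eq:nested}
\Delta_{s+1}(Y)\subset\Delta_s(B_1)\subset V_s(t_{s+n}),
\end{equation}
so $k(Y,s+1,n-2)\le\dim V_s$ for all $s\in[S]$. On the other hand, $Y$ competes in the definition of $\phi_{j+1}$, and shifting the index $s$ changes the sum by at most $d$. Hence
\[
\sum_{s\in[S]}k(Y,s+1,n-2)\ge\phi_{j+1}-d\ge\sum_{s\in[S]}\dim V_s-\frac{dS}{K}-d.
\]
Therefore $k(Y,s+1,n-2)=\dim V_s$ for all but $O(S/K)$ values of $s$. Fix such an $s$, and write $V=V_s$, $\Delta=\Delta_{s+1}(Y)$ and $r=t_{s+n}$. Then $\Delta\subset V(r)$ by \eqref{eq:nested}, but $\Delta$ does not lie within $2^Lr$ of any proper subspace of $V$.

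Let $e\in V$ be a unit vector. The distance from $v\in\Delta$ to $V\cap e^\perp$ is at most $r+|\langle v,e\rangle|$. Since $\Delta=-\Delta$, some $v\in\Delta$ has $\langle v,e\rangle\ge2^{L-1}r$. As $e$ is arbitrary, the convex hull of $\pi_V\Delta$ contains the ball of radius $2^{L-1}r$ about $0$ in $V$. By Carath\'eodory's theorem, each $w\in V$ with $|w|\le t_s$ can thus be written as
\[
w=\sum_{i=0}^d\lambda_i\,\pi_Vv_i,\qquad v_i\in\Delta,\quad\lambda_i\ge0,\quad\sum_i\lambda_i=\frac{2t_{s+1}}{r}\le\frac Nd .
\]
Since $|v_i-\pi_Vv_i|\le r$ and $|v_i|\le\sqrt d\,t_{s+1}$, we conclude that
\[
\Big|w-\sum_i\lfloor\lambda_i\rfloor v_i\Big|\le 2t_{s+1}+(d+1)\sqrt d\,t_{s+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:inverse}}

\subsection{Relative entropy and local profiles}

The Poisson kernel is the probability density
\[
p_t(x)=\omega_d\,t\,(t^2+|x|^2)^{-(d+1)/2}\qquad(x\in\R^d,\ t>0),
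\]
where $\omega_d$ is a normalizing constant. It satisfies $p_t*p_{t'}=p_{t+t'}$; see \cite[Chapter I]{SteinWeiss}. For a finitely supported probability measure $\rho$, let $\rho_t=\rho*p_t$. Differentiating gives $|\nabla p_t|\le(d/t)p_t$, and so
\begin{equation}\label{eq:lip}
\ln\rho_t\text{ is Lipschitz with constant }d/t.
\end{equation}
This property is the reason for preferring $p_t$ to dyadic partitions: it removes all boundary effects.

\begin{definition}
The \textbf{profile} of $\rho$ at the point $x$ and the scale $s$ is the function
\[
\rho^{x,s}(w)=\ln\rho_t(x+w)-\ln\rho_{Nt}(x),\qquad\text{where }t=t_{s+1},
\]
on the ball $\{|w|\le Nt\}$. We write $\|\cdot\|_\infty$ for the supremum norm on this ball.
\end{definition}

The relative entropy of two probability measures with finite support is
\[
D(\rho\|\sigma)=\sum_x\rho(x)\ln\frac{\rho(x)}{\sigma(x)}\ge0.
\]
It bounds the average number of scales at which their profiles differ.

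\begin{lemma}\label{lem:profiles}
If $\rho,\sigma$ are finitely supported probability measures on $\R^d$, then
\[
\sum_{s\in[S]}\rho\big\{x:\|\rho^{x,s}-\sigma^{x,s}\|_\infty>1/N\big\}\lesssim KN^{4d+3}D(\rho\|\sigma).
\]
\end{lemma}

\begin{proof}
For $r>0$, let $\ell_r=\ln(\rho_r/\sigma_r)$, which is a bounded function, and let $F(r)=\int\rho_r\ell_r$. Jensen's inequality gives $F(r)\ge0$, and also
\[
\rho_r(\xi)\ell_r(\xi)\le\sum_xp_r(\xi-x)\,\rho(x)\ln\frac{\rho(x)}{\sigma(x)}.
\]
Integrating in $\xi$, we get $0\le F(r)\le D(\rho\|\sigma)$.

Fix $s$ and put $t=t_{s+1}$. Let $X_0$, $X_1-X_0$ and $X_2-X_1$ be independent, with laws $\rho$, $p_t$ and $p_{(N-1)t}$, and set $Z=\ell_t(X_1)-\ell_{Nt}(X_2)$. Then $\EE Z=F(t)-F(Nt)$, and
\[
\EE e^{-Z}=\iint\sigma_t(\xi)\,p_{(N-1)t}(\zeta-\xi)\,\frac{\rho_{Nt}(\zeta)}{\sigma_{Nt}(\zeta)}\,d\xi\,d\zeta=1.
\]
Since $z+e^{-z}-1\gtrsim\min(z^2,1)$, it follows that
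\begin{equation}\label{eq:increment}
F(t)-F(Nt)=\EE\big(Z+e^{-Z}-1\big)\gtrsim N^{-2}\,\PP\big(|Z|\ge\tfrac1{2N}\big).
\end{equation}

Suppose that $\|\rho^{x,s}-\sigma^{x,s}\|_\infty>1/N$. This means that $|\ell_t(\xi)-\ell_{Nt}(x)|>1/N$ for some $\xi$ with $|\xi-x|\le Nt$. Let $h=t/(8dN)$. By \eqref{eq:lip}, we have $|Z|\ge1/(2N)$ whenever $|X_1-\xi|\le h$ and $|X_2-x|\le h$. Given $X_0=x$, the probability of this event is
\[
\gtrsim\big(h^d\,t^{-d}N^{-(d+1)}\big)\big(h^d(Nt)^{-d}\big)\gtrsim N^{-(4d+1)}.
\]
By \eqref{eq:increment}, the $s$-th term of the sum in the lemma is therefore
\[
\lesssim N^{4d+3}\big(F(t_{s+1})-F(t_{s+1-2K})\big).
\]
These differences telescope to at most $2KD(\rho\|\sigma)$.
\end{proof}

\subsection{Matched pairs}

Let $q'=q/(q-1)$ and
\[
\e_0=\frac{N^{-(4d+4)}}{\max(q,q')}.
\]
For the rest of this section we assume the hypotheses of Theorem \ref{thm:inverse}. Define probability measures
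\[
\alpha(x)=\frac{\mu(x)^q}{\|\mu\|_q^q},\qquad\gamma(z)=\frac{(\mu*\nu)(z)^q}{\|\mu*\nu\|_q^q}.
\]
We call a pair $(x,y)\in\supp\mu\times\supp\nu$ \emph{matched at $s$} if
\[
\|\alpha^{x,s}-\gamma^{x+y,s}\|_\infty\le2/N.
\]
The next lemma is the only place where the lower bound on $\|\mu*\nu\|_q$ is used.

\begin{lemma}\label{lem:matched}
Let $\beta=4^{-S}$. There is $T\subset[S]$ with $|T|\ge S-S/K$ such that the set $G$ of pairs matched at every $s\in T$ satisfies $(\alpha\times\nu)(G)\ge4\beta$.
\end{lemma}

\begin{proof}
Put $\kappa=\|\mu*\nu\|_q/\|\mu\|_q\ge2^{-\e m}$, and consider three probability measures on pairs:
\begin{gather*}
Q_1(x,y)=\alpha(x)\nu(y),\qquad Q_2(x,y)=\gamma(x+y)\nu(y),\\
P(x,y)=\frac{\mu(x)\,\nu(y)\,(\mu*\nu)(x+y)^{q-1}}{\|\mu*\nu\|_q^q}.
\end{gather*}
They are related by $P=\kappa^{-1}Q_1^{1/q}Q_2^{1/q'}$. Taking logarithms and integrating against $P$ gives
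\begin{equation}\label{eq:identity}
\tfrac1q\,D(P\|Q_1)+\tfrac1{q'}\,D(P\|Q_2)=\ln(1/\kappa)\le\e m.
\end{equation}
Let $\bar\nu$ be the second marginal of $P$. Writing $P(x,y)=\bar\nu(y)P(x|y)$ and dropping the nonnegative term $2D(\bar\nu\|\nu)$, we obtain
\begin{multline*}
\sum_y\bar\nu(y)\Big[D\big(P(\cdot|y)\,\big\|\,\alpha\big)+D\big(P(\cdot|y)\,\big\|\,\gamma(\cdot+y)\big)\Big]\\
\le D(P\|Q_1)+D(P\|Q_2)\le N^{-(4d+4)}m.
\end{multline*}
If $(x,y)$ is not matched at $s$, then the profile of $P(\cdot|y)$ at $(x,s)$ is more than $1/N$ away from that of $\alpha$ or from that of $\gamma(\cdot+y)$. We apply Lemma \ref{lem:profiles} twice for each $y$ and average over $y$. The $P$-expected number of scales at which a pair is not matched is then $O(KLS/N)$, which is at most $S/(2K)$ because $L$ is large.

Let $G'$ be the set of pairs matched at all but at most $S/K$ scales. By the inequalities of Markov and H\"older,
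\[
\tfrac12\le P(G')\le\kappa^{-1}Q_1(G')^{1/q}.
\]
Since $q\e L\le1/2$ and $S\ge2q+4$, this gives $Q_1(G')\ge(\kappa/2)^q\ge2^{2-S}$. The set of scales at which a pair is matched takes at most $2^S$ values, so one of them can serve as $T$.
\end{proof}

\subsection{Conclusion of the proof}

\subsubsection*{Step 1: $\alpha$ is flat along $V_s$}
Take $\beta$, $T$ and $G$ from Lemma \ref{lem:matched}. The set
\[
B_0=\big\{y:\alpha\{x:(x,y)\in G\}\ge2\beta\big\}
\]
has $\nu(B_0)\ge2\beta$. Lemma \ref{lem:subspaces} gives subspaces $V_s$ and a set $B_1\subset B_0$ with $\nu(B_1)\ge\beta^{K+1}$. Let $Y_x=\{y\in B_1:(x,y)\in G\}$. As $B_1\subset B_0$, the $\alpha$-average of $\nu(Y_x)$ is at least $2\beta\nu(B_1)$. Hence
\[
A_0=\{x:\nu(Y_x)\ge\beta\nu(B_1)\}\quad\text{satisfies}\quad\alpha(A_0)\ge\beta.
\]
For $x\in A_0$, let $T_x$ be the set of $s\in T$ for which the conclusion of Lemma \ref{lem:subspaces}(b) holds with $Y=Y_x$. It omits $O(S/K)$ elements of $[S]$. We claim that for $s\in T_x$ and $t=t_{s+1}$,
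\begin{equation}\label{eq:flat}
\alpha_t(x+w)\gtrsim\alpha_t(x)\qquad\text{for all }w\in V_s\text{ with }|w|\le t_s.
\end{equation}

To see this, let $v=y-y'\in\Delta_{s+1}(Y_x)$, so that $|v|\le\sqrt d\,t$, and suppose that $|z|,|z+v|\le Nt$. Both $(x,y)$ and $(x,y')$ are matched at $s$, so
\begin{align*}
\alpha^{x,s}(z)&=\ln\gamma_t(x+y+z)-\ln\gamma_{Nt}(x+y)+O(1/N),\\
\alpha^{x,s}(z+v)&=\ln\gamma_t(x+y+z)-\ln\gamma_{Nt}(x+y')+O(1/N).
\end{align*}
Subtracting, and applying \eqref{eq:lip} to $\gamma_{Nt}$, we find
\[
\ln\alpha_t(x+z+v)-\ln\alpha_t(x+z)=O(1/N).
\]
By Lemma \ref{lem:subspaces}(b), at most $N/d$ such steps $v$ lead from $0$ to within $O(t)$ of $w$. This walk stays in the ball of radius $Nt$, so $\ln\alpha_t(x+\cdot)$ changes by $O(1)$ along it. One more use of \eqref{eq:lip} proves \eqref{eq:flat}.

\subsubsection*{Step 2: the set $A$}
Let $M_s(x)=t_s^d\,\alpha_{t_s}(x)$, a smooth substitute for the $\alpha$-mass of the ball of radius $t_s$ about $x$, and put
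\[
a_s(x)=\big\lfloor\log\big(M_s(x)/M_{s+1}(x)\big)\big\rfloor .
\]
Since $t^dp_t$ is nondecreasing in $t$ and $t^{-1}p_t$ is decreasing in $t$, we have $0\le a_s(x)\le(d+1)L$. Thus the data $T_x$ and $(a_s(x))_{s\in[S]}$ take $L^{O(S)}$ values. They are therefore constant, say equal to $T'$ and $(a_s)$, on a subset of $A_0$ of $\alpha$-measure at least $L^{-O(S)}\ge2^{1-m}$. Apply Lemma \ref{lem:uniform} to $\alpha$ and this subset, and call the result $A$. Then
\[
\|\mu|_A\|_q/\|\mu\|_q=\alpha(A)^{1/q}\ge\alpha(A)\ge L^{-O(S)},
\]
so (A1)--(A3) hold if $L$ is large in terms of $\delta$.

Next we show that
\begin{equation}\label{eq:projection}
\big|\pi_{V^\perp}(A\cap I)\big|_{t_{s+1}}\lesssim2^{a_s-L\dim V}\qquad\text{for all }I\in\cD_{sL}(A)
\end{equation}
in two cases: when $s\in T'$ and $V=V_s$, and when $s\in[S]$ and $V=\{0\}$. In both, \eqref{eq:flat} holds for all $x\in A$ with $V$ in place of $V_s$. Put $t=t_{s+1}$, and take a maximal family $x_1,\dots,x_n\in A\cap I$ whose projections to $V^\perp$ are $2t$-separated. The plates
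\[
\{x_i+w+w' : w\in V,\ |w|\le t_s,\ w'\in V^\perp,\ |w'|<t\}
\]
are disjoint and have volume $\gtrsim2^{L\dim V}t^d$. By \eqref{eq:flat} and \eqref{eq:lip}, the integral of $\alpha_t$ over the $i$-th plate is
\[
\gtrsim2^{L\dim V}M_{s+1}(x_i)\gtrsim2^{L\dim V-a_s}M_s(x_i)\gtrsim2^{L\dim V-a_s}M_s(x_1).
\]
All the plates lie within $O(t_s)$ of $x_1$, where $p_{t_s-t}(x_1-\cdot)\gtrsim t_s^{-d}$. So the sum of these integrals is
\[
\lesssim t_s^d\,(\alpha_t*p_{t_s-t})(x_1)=M_s(x_1).
\]
Hence $n\lesssim2^{a_s-L\dim V}$, which proves \eqref{eq:projection}.

The case $V=\{0\}$ says that $a_s-\log R_s\ge-O(1)$ for every $s$. In the other direction, $M_0\le\omega_d$ and $M_S(x)\ge\omega_d\,\alpha(x)$, so each $x\in A$ satisfies
\[
\alpha(x)\le M_S(x)/M_0(x)\le2^{-\sum_sa_s}.
\]
Summing over the $\prod_sR_s$ points of $A$ gives
\[
\sum_{s\in[S]}(a_s-\log R_s)\le-\log\alpha(A)\lesssim S\log L.
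\]
By Markov's inequality, the set
\[
E=\{s\in[S] : s\notin T'\ \text{ or }\ a_s-\log R_s>K\}
\]
has $O(S\log L/K)$ elements. \emph{For $s\in E$ we replace $V_s$ by $\{0\}$}, and we then put $k_s=\dim V_s$ for all $s$. Now
\begin{equation}\label{eq:A4}
R_s\gtrsim2^{k_sL-K}\big|\pi_{V_s^\perp}(A\cap I)\big|_{t_{s+1}}\qquad(s\in[S],\ I\in\cD_{sL}(A)).
\end{equation}
Indeed, this is trivial for $s\in E$ and follows from \eqref{eq:projection} otherwise. As $K=o(L)$, we obtain (A4) for large $L$.

\subsubsection*{Step 3: the set $B$}
Classify the points of $B_1$ by their blocks with index in $E$. The heaviest class has $\nu$-measure at least
\[
2^{-dL|E|}\beta^{K+1}\ge2^{-O(m\log L/\sqrt L)}\ge2^{1-m}.
\]
Applying Lemma \ref{lem:uniform} to $\nu$ and this class gives a set $B$ satisfying (B1)--(B3) for large $L$. Moreover,
\begin{equation}\label{eq:B-thin}
\Delta_s(B)\subset V_s(t_{s+1}/8)\qquad(s\in[S]).
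\end{equation}
For $s\notin E$ this follows from Lemma \ref{lem:subspaces}(a). For $s\in E$, two points of $B$ in the same cube of $\cD_{sL}$ are also in the same cube of $\cD_{(s+1)L}$, and it follows from \eqref{eq:heads}.

Let $I\in\cD_{sL}(B)$ and fix $y_0\in B\cap I$. By \eqref{eq:heads} and \eqref{eq:B-thin}, the plane $c_{s+1}(y_0)+V_s$ passes within $t_{s+1}/4$ of $c_{s+1}(y)$ for every $y\in B\cap I$. It therefore meets $\cD_{(s+1)L}(y)$, which is (B4).

\subsubsection*{Step 4: centering}
In every point of $A$, overwrite every head by $10\cdots0$ in each coordinate. Since the points of $A$ share their heads, this is a translation by a single vector $u$. Define $u'$ from $B$ in the same way. The relative position of each translated point in its cube of $\cD_{sL}$ lies in $[1/2,5/8)^d$, so (C) holds. The case $s=0$ shows that $u,u'\in[-1/3,1/3)^d$ if $A\cup B\subset[1/3,2/3)^d$.

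For each $0\le s\le S$, overwriting moves all cubes of $\cD_{sL}(A)$ by a common vector, and likewise for $B$. This preserves (A3), (B3) and (B4). Covering numbers change by a factor of at most $2^d$ under translation, so \eqref{eq:A4}, and with it (A4), also persists. The other properties are translation invariant. This completes the proof of Theorem \ref{thm:inverse}. \qed

\begin{remark}
The proof allows $\delta=O(\log L/\sqrt L)$ and $\e_0=2^{-O(L^{3/2})}/\max(q,q')$.
\end{remark}

\section{Connections and applications}

\subsection{Sets with small doubling}

\begin{proof}[Proof of Theorem \ref{thm:sumset}]
We may assume that $\delta\le1$. Let $\mu$ be the uniform probability measure on $X$. By Cauchy--Schwarz,
\[
\|\mu*\mu\|_2^2\ge|X+X|^{-1}\ge2^{-\e m}\|\mu\|_2^2.
\]
Apply Theorem \ref{thm:inverse} with $\nu=\mu$, $q=2$ and $\delta'=\delta^2/(6d)$ in place of $\delta$, and let $(R'_s)$ be the branching numbers of $B$. By (B1) and (A4),
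\[
\sum_s\log R'_s=\log|B|\ge\log|A|-\delta'm\ge\sum_sk_sL-2\delta'm,
\]
while $\log R'_s\le k_sL+O(1)$ by (B4). For large $L$, Markov's inequality shows that $\log R'_s<(k_s-\delta)L$ for at most $3\delta'S/\delta=\delta S/(2d)$ values of $s$. At each of these scales, keep just one occupied subcube of each occupied cube, and reset $R'_s=1$ and $V_s=\{0\}$. The resulting set $X'$ is uniform, and $|X'|\ge2^{-\delta m/2}|B|\ge2^{-\delta m}|X|$. The claim about $X'\cap I$ follows from \eqref{eq:heads} at the modified scales, and from \eqref{eq:B-thin} at the others.
\end{proof}

\subsection{Sources of the ideas}

Several ingredients have close antecedents. The bookkeeping in Steps 2--4 and in the last proof (uniformizing, collapsing the scales rejected by Markov's inequality, and centering by pigeonholing) is modeled on \cite{Shmerkin19,Shmerkin25}.

Lemma \ref{lem:subspaces} is an elementary counterpart of \cite[Theorem 4.12]{Hochman}, which also provides one subspace per scale, along which a measure concentrates and its iterated sums spread out. We only need the sums to be dense, not equidistributed, and so rounding a convex combination, as in the Shapley--Folkman lemma, takes the place of the central limit theorem. Minimizing over subsets of decreasing density and then pigeonholing is a device used by T.~Sanders \cite{Sanders}.

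Splitting entropy over scales is the method of local entropy averages \cite{HochmanShmerkin,Hochman}, and smoothing in place of a fixed grid is used, for example, by P.~Varj\'u \cite{Varju}. The principle that slow entropy growth forces approximate invariance is classical; see \cite{KaimanovichVershik}, and \cite{LMP} for convolutions on the circle. Tilted measures such as $P$ in \eqref{eq:identity} are standard in the duality between H\"older-type and entropy inequalities \cite{CarlenCordero}. What we believe to be new is the way these ideas are combined: Lemma \ref{lem:matched} compares $\alpha$ with $\gamma$ directly, so that no set of small doubling is ever constructed.

\subsection{Related results}

O.~Khalil \cite{Khalil} proved an $L^q$ flattening theorem for measures that do not concentrate near hyperplanes, using the Balog--Szemer\'edi--Gowers theorem and Hochman's inverse theorem for entropy \cite[Theorem 2.8]{Hochman}. S.~Kittle and C.~Kogler \cite{KittleKogler} report, in supplementary material, a short self-contained proof of Hochman's theorem on the dimension of self-similar measures on the line. That is a different statement, and we have not compared the arguments. For applications of Shmerkin's theorem, see \cite[\S4]{Shmerkin25} and \cite{OrponenShmerkin}.

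\end{document}
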